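\documentclass[a4paper,10pt,parskip=half]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\defs}{\coloneqq}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ombar}{\overline\Omega}
\newcommand{\intom}{\int_\Omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\sU}{\mathsf U}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
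\numberwithin{equation}{section}

\begin{document}
\setkomafont{title}{\normalfont\Large}
\title{Global weak solutions to fully cross-diffusive pursuit--evasion systems
beyond the range of compactness methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\KOMAoptions{abstract=true}
\begin{abstract}
\noindent
We study the Neumann problem for
\begin{align}\label{star}\tag{$\star$}
\begin{cases}
u_t=\nabla\cdot\big(d_1(u+1)^{m_1-1}\nabla u-\chi_1u(u+1)^{q_1-1}\nabla v\big)+f_1(u,v),\\
v_t=\nabla\cdot\big(d_2(v+1)^{m_2-1}\nabla v+\chi_2v(v+1)^{q_2-1}\nabla u\big)+f_2(u,v)
\end{cases}
\end{align}
with Lotka--Volterra kinetics in bounded domains of $\R^n$.
Earlier constructions of large-data solutions need inequalities between the exponents,
and reach the original pursuit--evasion model, $m_i=q_i=1$, only for $n=1$.

We prove that \eqref{star} has global weak solutions in every dimension
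whenever $(q_1,q_2)\ne(1,1)$, without any relation between the parameters,
and also when $q_1=q_2=1$ and $m_1,m_2<2$.
For the original model and all $n\ge2$, we obtain global weak solutions
which satisfy the entropy inequality.
The proof uses convex integration and shows that these solutions are not unique.\\[2pt]
\textbf{AMS Classification (2020):} 35K51 (primary); 35A02, 35D30, 35K59, 92C17 (secondary)
\end{abstract}

\section{Introduction}
If predators follow the gradient of the prey density $v$
and the prey flees down the gradient of the predator density $u$,
one arrives at the pursuit--evasion model
\begin{align}\label{lin}
\begin{cases}
u_t=\nabla\cdot(d_1\nabla u-\chi_1u\nabla v)+f_1(u,v),\\
v_t=\nabla\cdot(d_2\nabla v+\chi_2v\nabla u)+f_2(u,v)
\end{cases}
\end{align}
of \cite{TBHB}.
Tao and Winkler \cite{TW1,TW2} constructed global weak solutions of \eqref{lin} on intervals.
In higher dimensions, global classical solutions have been found
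near homogeneous steady states \cite{F1} and for sufficiently weak taxis \cite{WW}.
We are not aware of a global existence result for general data and coefficients when $n\ge2$.

\paragraph{Nonlinear diffusion and taxis.}
The work closest to ours is that of Fuest \cite{F2}, who considered
\begin{align}\label{P}\tag{P}
\begin{cases}
u_t=\nabla\cdot(D_1(u)\nabla u-S_1(u)\nabla v)+f_1(u,v)&\text{in }\Omega\times(0,\infty),\\
v_t=\nabla\cdot(D_2(v)\nabla v+S_2(v)\nabla u)+f_2(u,v)&\text{in }\Omega\times(0,\infty),\\
\partial_\nu u=\partial_\nu v=0&\text{on }\partial\Omega\times(0,\infty),\\
u(\cdot,0)=u_0,\ v(\cdot,0)=v_0&\text{in }\Omega
\end{cases}
\end{align}
in smooth bounded domains $\Omega\subset\R^n$, with
\begin{equation}\label{coeff}
\begin{aligned}
D_i(s)&=d_i(s+1)^{m_i-1},&S_i(s)&=\chi_is(s+1)^{q_i-1},\\
f_1(u,v)&=u(\lambda_1-\mu_1u+a_1v),\quad&f_2(u,v)&=v(\lambda_2-\mu_2v-a_2u).
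\end{aligned}
\end{equation}
We admit all parameters
\begin{align}\label{par}
d_i,\chi_i>0,\qquad m_i,q_i\in\R,\qquad\lambda_i,\mu_i,a_i\ge0\qquad(i\in\{1,2\}).
\end{align}
In \cite[Theorem~1.1]{F2}, the kinetic coefficients all vanish or are all positive,
and global weak solutions are obtained under three further hypotheses.
First, $q_i\le1$ and $m_i>q_i-1$.
Second, one of two conditions, called (F1) and (F2) there,
has to limit the entropy produced by the kinetics.
Third, the entropy estimates have to make the taxis fluxes uniformly integrable.
For $m_i=m$, $q_i=q\in(0,1)$ and $f_i\equiv0$, the last requirement reads
\begin{align*}
m>\min\Big\{\frac{(2n+1)q-2}n,\,4q-1\Big\}.
\end{align*}

\paragraph{The limits of the entropy estimate.}
For \eqref{lin}, the third hypothesis holds only if $n=1$. To see the obstacle, let $U=(u,v)$ and
\begin{gather*}
\cE(U)\defs\intom\Big(\frac{u\ln u-u+1}{\chi_1}+\frac{v\ln v-v+1}{\chi_2}\Big),\\
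\cD(U)\defs\intom\Big(\frac{4d_1}{\chi_1}|\nabla\sqrt u|^2+\frac{4d_2}{\chi_2}|\nabla\sqrt v|^2\Big),
\qquad
\cR(U)\defs\intom\Big(\frac{f_1(U)\ln u}{\chi_1}+\frac{f_2(U)\ln v}{\chi_2}\Big).
\end{gather*}
Positive classical solutions satisfy $\frac{\mathrm d}{\mathrm dt}\cE+\cD=\cR$.
Bounds for $\cE$ and $\int\cD$ place $u$ and $v$ in $L^{1+2/n}$,
whereas estimating $u\nabla v=2u\sqrt v\,\nabla\sqrt v$ calls for $L^3$.
We do not close this gap by a better a priori estimate.
Instead, we build approximate solutions whose fluxes form a Cauchy sequence in $L^1$.

\paragraph{Main results.}
Our weak solutions (Definition~\ref{def:weak}) are in particular
weak solutions in the sense of \cite[Definition~5.1]{F2}.
The first theorem dispenses with all three hypotheses above unless both sensitivities are linear,
and it includes \eqref{lin} in every dimension.

\begin{theorem}\label{th:1}
Let $\Omega\subset\R^n$, $n\in\N$, be a smooth bounded domain, assume \eqref{coeff} and \eqref{par},
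and let $u_0\not\equiv0$ and $v_0\not\equiv0$ be nonnegative. Suppose that either
\begin{enumerate}
\item[\textup{(A)}] $(q_1,q_2)\ne(1,1)$ and $u_0,v_0\in L^1(\Omega)$, or
\item[\textup{(B)}] $q_1=q_2=1$, $m_1,m_2<2$ and $u_0,v_0\in W^{1,p}(\Omega)$ for some $p>\max\{n,2\}$.
\end{enumerate}
Then \eqref{P} has a global nonnegative weak solution. In fact, it has infinitely many.
\end{theorem}

For the original model, the solutions can be made to obey the entropy inequality.

\begin{theorem}\label{th:2}
In case \textup{(B)} of Theorem~\ref{th:1}, let $m_1=m_2=1$ and $n\ge2$.
Then \eqref{P} has a global nonnegative weak solution $U$ such that
$|\nabla\sqrt u|^2$, $|\nabla\sqrt v|^2$, $f_1(U)\ln u$ and $f_2(U)\ln v$
belong to $L^1_{\mathrm{loc}}(\Ombar\times[0,\infty))$ and
\begin{align}\label{entropy}
\cE(U(t))+\int_0^t\cD(U)\le\cE(u_0,v_0)+\int_0^t\cR(U)\qquad\text{for a.e.\ }t>0.
\end{align}
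If the product $u_0v_0$ is not constant, there are infinitely many such solutions.
\end{theorem}

The latter solutions already differ while the local classical solution still exists,
so weak--strong uniqueness fails in this class.

If $q_1=q_2=1$ and $m_1,m_2\ge2$, the three hypotheses of \cite{F2} are satisfied.
Hence, for the kinetics treated there and data as in (B),
global weak solvability is now known for all exponents except
$q_1=q_2=1$ with $\min\{m_1,m_2\}<2\le\max\{m_1,m_2\}$.
In particular, it is known whenever $m_1=m_2$.
For the exceptional exponents, and for rougher data when $q_1=q_2=1$, we add nothing to \cite{F2}.
We also stress that no entropy inequality is claimed in Theorem~\ref{th:1},
and that \eqref{entropy} is only asserted with initial time $0$.

\paragraph{Main ideas.}
We view the error of an approximate solution as an artificial flux and measure it in $L^1$.
At almost no cost, this flux can be concentrated on short time intervals and thin layers.
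There we add a wave.
Near a large artificial flux the norm is almost affine, so only the mean flux of the wave matters.
Diffusion contributes nothing to this mean, but taxis does, and it takes over a fixed fraction of the transport.
If $q_1=q_2=1$, errors in the equation for $\chi_2u-\chi_1v$ cannot be reduced in this way,
and we solve that equation exactly throughout.
For $n\ge2$, the waves can also be concentrated in a second direction,
which makes their entropy and dissipation arbitrarily small.

This is a convex integration scheme in the spirit of De Lellis and Sz\'ekelyhidi \cite{DS}.
Several devices come from work on the continuity equation:
$L^1$ errors and concentrated building blocks \cite{MSz}, travelling blocks \cite{MSa},
perturbations preserving positivity \cite{BCD}, and concentration in time \cite{CL}.
Convex integration was applied to parabolic systems in \cite{MRS},
and nonuniqueness caused by low integrability of the gradient goes back to Serrin \cite{S}.
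For a degenerate cross-diffusion system with drift,
nonuniqueness was recently shown by other means in \cite{CJSY}.

\paragraph{Structure of the paper.}
Section~\ref{sec:sub} introduces subsolutions and turns their error into finitely many jumps in time.
Section~\ref{sec:jump}, the core of the paper, replaces a jump by a continuous transition with smaller error.
We iterate this in Section~\ref{sec:it} and prove both theorems in Section~\ref{sec:proof}.

\paragraph{Notation.}
We assume the hypotheses of Theorem~\ref{th:1} throughout and call the situation of Theorem~\ref{th:2} case (E).
We write $U_0=(u_0,v_0)$, $f=(f_1,f_2)$ and $\one=(1,1)$, read inequalities between vectors componentwise,
fix $\alpha\defs\frac12$, and set
\begin{align*}
A(U)\defs\begin{pmatrix}D_1(u)&-S_1(u)\\S_2(v)&D_2(v)\end{pmatrix},\qquad
F(U)\defs A(U)\nabla U,\qquad
\cL U\defs U_t-\nabla\cdot F(U)-f(U).
\end{align*}
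We call $\cL U=(\cL_1U,\cL_2U)$ the \emph{defect} of $U$.
The quantities that will have to converge in $L^1$ are collected in
\begin{align*}
\cQ(U)\defs\big(U,\,u^2,\,v^2,\,f_1(U)\ln u,\,f_2(U)\ln v,\,\nabla U,\,
D_1(u)\nabla u,\,S_1(u)\nabla v,\,D_2(v)\nabla v,\,S_2(v)\nabla u\big).
\end{align*}
This is a continuous function of $(U,\nabla U)\in[0,\infty)^2\times\R^{2\times n}$.
The symbol $\iint$ denotes integration over the whole space-time domain of the integrand,
on which we also use $\|h\|_*\defs\|h\|_{L^\infty}+\|\nabla h\|_{L^2}$.
Spatial means are written $\langle\cdot\rangle_\Omega$.

In case (B), we pass to $(\chi_2u,\chi_1v)$ and thereby assume $\chi_1=\chi_2=1$.
Up to a positive factor, this changes \eqref{entropy} only by multiples of the mass balances.
Of the rescaled $D_i$ we only use that they are smooth and positive, with $D_i(s)=o(s)$ as $s\to\infty$.

\section{Subsolutions of (P)}\label{sec:sub}

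\subsection{Measuring the defect}
In case (B), with $g\defs f_1-f_2$ and $\Phi(U)\defs uv-\int_0^uD_1+\int_0^vD_2$, we have
\begin{align}\label{constraint}
\cL_1U-\cL_2U=(u-v)_t+\Delta\Phi(U)-g(U).
\end{align}
Let $\Lambda\defs\R^2$ in case (A) and $\Lambda\defs\R\one$ in case (B).
A function on $\Omega$ is \emph{admissible} if it has values in $\Lambda$ and mean zero.
For time-dependent functions, this is required at each time.
Thus an admissible defect means that both masses evolve correctly
and that, in case (B), the expression \eqref{constraint} vanishes.

Let $\cK\subset[\frac13,2]^2$ be the closed disc having the segment from $\frac12\one$ to $\one$ as a diameter.
Let $N$ be the norm on $\R^2$ whose unit ball is the convex hull of $\cK\cup(-\cK)$.
It is differentiable away from $0$, symmetric in its two arguments, and $N(\one)=1$.
Moreover, every $\eta\in\Lambda$ can be written as
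\begin{align}\label{split}
\eta=c^+\xi^+-c^-\xi^-\quad\text{with}\quad
c^\pm\ge0,\quad c^++c^-=N(\eta),\quad\xi^\pm\in\cK\cap\Lambda,\quad N(\xi^\pm)=1.
\end{align}
For $b\in L^1(\Omega;\R^2)$, put
\begin{align*}
[b]\defs|\langle b\rangle_\Omega|
+\inf\Big\{\sum_{i=1}^n\intom N(J_i):\ J_i\in L^1(\Omega;\R^2),\
b-\langle b\rangle_\Omega=\sum_{i=1}^n\partial_iJ_i\Big\},
\end{align*}
where the last identity is tested against all of $C^1(\Ombar)$ without boundary terms.
For admissible $b$, the symmetry of $N$ allows us to take $\Lambda$-valued $J_i$.
By Kantorovich--Rubinstein duality, $[\cdot]$ is a norm equivalent to that of $(W^{1,\infty}(\Omega))^\star$.
In particular $[b]\le C\|b\|_{L^1}$, and the Arzel\`a--Ascoli theorem shows that
\begin{align}\label{weakstar}
[b_k]\to0\quad\text{if $(b_k)$ is bounded in $L^1$ and $\intom b_k\varphi\to0$ for all $\varphi\in C^0(\Ombar)$.}
\end{align}

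\begin{definition}
A \emph{state} is a function in $C^{2+\alpha}(\Ombar;(0,\infty)^2)$ with vanishing normal derivative.
A function $U$ is \emph{regular} on a compact time interval
if that interval splits into finitely many subintervals,
on the closure of each of which $U$ extends to a positive function
of class $C^{2+\alpha,1+\alpha/2}$ up to $\partial\Omega$, with $\partial_\nu U=0$.
Jumps between subintervals are allowed and are not included in $\cL U$.

A \emph{transition} of duration $\sigma$ is a continuous regular function on $[0,\sigma]$ with admissible defect.

A \emph{subsolution} on $(0,T]$ is a continuous function $U$ which is regular on compact subintervals,
has admissible defect, and satisfies
$\cQ(U)\in L^1$, $\int_0^T[\cL U]<\infty$ and $U(t)\to U_0$ in $L^1(\Omega)$ as $t\searrow0$.
In case (E), it is \emph{strict} if
\begin{align*}
\cG_U(t)\defs\cE(U_0)-\cE(U(t))+\int_0^t\big(\cR(U)-\cD(U)\big)>0\qquad\text{for all }t\in(0,T].
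\end{align*}
\end{definition}

In case (E), testing an admissible defect with $(\ln u,\ln v)$ gives
\begin{align}\label{gap}
\cG_U'=-\intom\cL_1U\,\ln(uv).
\end{align}
We shall also use the following fact without further mention.
If $U$ is regular on $I$ and $\|h_k\|_*\to0$, then $\cQ(U+h_k)\to\cQ(U)$ in $L^1$,
$\cE(U+h_k)\to\cE(U)$ uniformly on $I$, and the corresponding $\cD$ and $\cR$ converge in $L^1(I)$.

\subsection{Restoring admissibility}
We rely on the classical theory of scalar quasilinear Neumann problems in divergence form
\cite[Chapters~III--V]{LSU}.
Bounded solutions of uniformly parabolic problems of this type satisfy local H\"older and Schauder estimates.
A solution with compatible $C^{2+\alpha}$ data therefore exists in $C^{2+\alpha,1+\alpha/2}$
for as long as it stays in a compact set on which the equation is parabolic.
By the usual fixed point argument,
this remains true for the couplings with an ordinary differential equation that occur below.

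\begin{lemma}\label{lm:corr}
For each $M\ge1$ there are $\delta_0,C>0$ with the following property.
Let $V$ be regular on $I=[t_0,t_1]$ with $\frac1M\le V\le M$ and
$\int_I(1+\|D^2V\|_{L^\infty(\Omega)}+\|\nabla V\|_{L^\infty(\Omega)}^2)\le M$.
Suppose that $\cL V-\rho$ is admissible and $\delta\defs\int_I\|\rho\|_{L^\infty(\Omega)}\le\delta_0$.
Then there is a continuous $h$ with $h(t_0)=0$ such that $V+h$ is regular, has admissible defect, and
\begin{align*}
\|h\|_*+\int_I\big[\cL(V+h)-(\cL V-\rho)\big]\le C\delta.
\end{align*}
\end{lemma}
\begin{proof}
In case (A), let $h=h(t)$ solve
\begin{align}\label{ode}
h'=\langle f(V+h)-f(V)-\rho\rangle_\Omega,\qquad h(t_0)=0.
\end{align}
Gr\"onwall's inequality gives $|h|\le C\delta$.

In case (B), let $h_1=h_1(t)$ solve the first component of \eqref{ode} and let $h_2=h_2(x,t)$ solve
\begin{align}\label{h2}
\partial_th_2=\Delta\big(\Phi(V+h)-\Phi(V)\big)-g(V+h)+g(V)+h_1'+\rho_1-\rho_2
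\end{align}
with $\partial_\nu h_2=0$ and $h_2(t_0)=0$.
By \eqref{constraint}, this says that $\cL_1(V+h)=\cL_2(V+h)$.
The functions $\rho_1-\rho_2$ and $\langle\rho\rangle_\Omega$ are determined by $\cL V$,
so they are piecewise H\"older continuous.
Since $\Phi_v=u+D_2(v)>0$, the solution exists as long as $|h|\le\frac1{2M}$.
At a spatial extremum of $h_2$ we have $\nabla h=0$, also on $\partial\Omega$, and hence
\begin{align*}
\Delta\big(\Phi(V+h)-\Phi(V)\big)=\Phi_v(V+h)\Delta h_2+O\big(|h|(|D^2V|+|\nabla V|^2)\big),
\end{align*}
with $\Delta h_2\le0$ at maxima and $\Delta h_2\ge0$ at minima. Consequently,
\begin{align*}
\tfrac{\mathrm d}{\mathrm dt}\|h\|_{L^\infty}
\le C\big(1+\|D^2V\|_{L^\infty}+\|\nabla V\|_{L^\infty}^2\big)\|h\|_{L^\infty}+C\|\rho\|_{L^\infty}
\quad\text{a.e.},
\end{align*}
so that $|h|\le C\delta$ on all of $I$ if $\delta_0$ is small.
As $\nabla(\Phi(V+h)-\Phi(V))=\Phi_v(V+h)\nabla h_2+O(|h||\nabla V|)$,
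testing \eqref{h2} with $h_2$ yields $\|\nabla h\|_{L^2}\le C\delta$.

In both cases $\cL(V+h)$ is admissible, and
\begin{align*}
\cL(V+h)-(\cL V-\rho)=\rho+h_t-\big(f(V+h)-f(V)\big)-\nabla\cdot\big(F(V+h)-F(V)\big).
\end{align*}
In case (B) the two components agree, so we only need to consider the first.
In each component considered, $\rho$, $h_t$ and the differences of $f$ and $F$ are $O(\delta)$ in $L^1(\Omega\times I)$.
\end{proof}

A \emph{path} is a smooth map $V\colon[0,1]\to C^{2+\alpha}(\Ombar;\R^2)$
such that each $V(\tau)$ is a state and $V_\tau$ is admissible.
Running through a path quickly produces a transition.
Whenever a duration $\sigma$ is given, we write $\tau=t/\sigma$.

\begin{lemma}\label{lm:path}
Let $V$ be a path. There is $C>0$ such that for all small $\sigma>0$,
some transition $\bar Z$ of duration $\sigma$ satisfies $\bar Z(0)=V(0)$ and
\begin{align*}
|\bar Z(x,t)-V(x,\tau)|\le C\sigma,\qquad
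|\nabla\bar Z|+\sigma|\bar Z_t|\le C,\qquad
\int_0^\sigma\big[\cL\bar Z-\sigma^{-1}V_\tau\big]\le C\sigma.
\end{align*}
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lm:corr} to $V(t/\sigma)$ and $\rho=-\nabla\cdot F(V)-f(V)$, for which $\delta=O(\sigma)$.
Only the second estimate in case (B) needs comment.
In the variables $((x-x_0)/\sqrt\sigma,t/\sigma)$, problem \eqref{h2} is uniformly parabolic,
and its data are bounded in the relevant H\"older spaces independently of $\sigma$ and $x_0$.
The local estimates give $\sigma(|h_t|+|D^2h|)\le C$.
Interpolation with $|h|\le C\sigma$ gives $|\nabla h|\le C$.
\end{proof}

The next lemma allows us to insert a short transition in front of a given function.

\begin{lemma}\label{lm:glue}
Let $U$ be regular on $[t_0,T]$ with admissible defect.
Let $Z_k$ be transitions of durations $\sigma_k\to0$ with $Z_k(\sigma_k)\to U(t_0+)$ uniformly.
For large $k$, there are continuous $h_k$ such that $U+h_k$ is regular on $I_k\defs[t_0+\sigma_k,T]$,
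starts from $Z_k(\sigma_k)$, has admissible defect, and
$\|h_k\|_*+\int_{I_k}[\cL(U+h_k)-\cL U]\to0$.
\end{lemma}
\begin{proof}
The functions $\omega_k\defs Z_k(\sigma_k)-U(t_0+\sigma_k)$ tend to $0$ uniformly. Set
\begin{align*}
\sigma_k'\defs k^{-1}(1+\|\omega_k\|_{C^2})^{-2},\qquad
V\defs U+\Big(1-\frac{t-t_0-\sigma_k}{\sigma_k'}\Big)_+\omega_k.
\end{align*}
Lemma~\ref{lm:corr} applies to $V$ and $\rho=\cL V-\cL U$,
with $M$ independent of $k$ and $\delta\le\|\omega_k\|_{L^\infty}+C/k$.
\end{proof}

\subsection{Turning the defect into jumps}
A field $\beta=w\,\xi\otimes e$ is called \emph{elementary} if
$e\in\{\pm e_1,\dots,\pm e_n\}$, $\xi\in\cK\cap\Lambda$, $N(\xi)=1$, and $w\in C_c^\infty(\Omega)$ satisfies
\begin{align*}
0\le w\le w_0,\qquad w=w_0\text{ on }Q_0,\qquad\|\beta\|\defs\intom w\le2w_0|Q_0|
\end{align*}
for some $w_0>0$ and some open cube $Q_0\subset\Omega$. Thus $\nabla\cdot\beta=\xi\,\partial_ew$.

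\begin{lemma}\label{lm:disc}
Let $U$ be continuous and regular on $I=[t_*,T]$ with admissible defect, and let $\eps>0$.
There is a regular $\hat U$ with admissible defect and $\hat U(t_*)=U(t_*)$
whose jumps occur in $(t_*,T)$ and have the form $\nabla\cdot\beta_l$ with elementary $\beta_l$, such that
\begin{align*}
\|\hat U-U\|_*+\int_I[\cL\hat U]\le\eps,\qquad\sum_l\|\beta_l\|\le\int_I[\cL U]+\eps.
\end{align*}
\end{lemma}
\begin{proof}
Approximate $\cL U$ by a step function in time.
For each of its values, choose almost optimal $\Lambda$-valued $J_1,\dots,J_n$
and approximate them in $L^1$ by step functions on disjoint cubes compactly contained in $\Omega$.
Split their values according to \eqref{split} and replace the indicator functions of the cubes by cut-off functions.
This produces finitely many intervals $I_i\subset I$ and elementary fields $\beta^i$ with
\begin{align*}
\int_I\Big[\cL U-\sum_i1_{I_i}\nabla\cdot\beta^i\Big]\le\frac\eps2,\qquad
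\sum_i|I_i|\,\|\beta^i\|\le\int_I[\cL U]+\eps.
\end{align*}
For $k\in\N$, let $s_i$ be a step function with $s_i(t_*)=0$ and $k$ jumps of height $|I_i|/k$
which differs from $t\mapsto|I_i\cap(0,t)|$ by $O(1/k)$.
We choose all jump times distinct and in $(t_*,T)$. Then
\begin{align*}
V\defs U+\sum_i\big(s_i(t)-|I_i\cap(0,t)|\big)\nabla\cdot\beta^i
\end{align*}
satisfies $\cL V=\cL U-\sum_i1_{I_i}\nabla\cdot\beta^i+O(1/k)$ uniformly.
For large $k$, Lemma~\ref{lm:corr} gives $\hat U=V+h$.
\end{proof}

\section{Replacing a jump by a cheaper transition}\label{sec:jump}
Linear interpolation would remove the jump $\nabla\cdot\beta$ at the price of a defect of size at most about $\|\beta\|$.
This section shows that a fixed fraction of $\|\beta\|$ can be saved.
It is essential that $\kappa$ and $C_*$ below do not depend on the states.

\begin{lemma}\label{lm:key}
There are $\kappa\in(0,1)$ and $C_*>0$ with the following property.
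Let $\beta$ be elementary, let $U^-$ and $U^+=U^-+\nabla\cdot\beta$ be states with $\frac1M\le U^\pm\le M$,
and let $\eps>0$.
Then there is a transition $Z$ of duration $\sigma\le\eps$ with $Z(0)=U^-$,
$\|Z(\sigma)-U^+\|_{L^\infty}\le\eps$, $\iint|Z|\le\eps$ and
\begin{align*}
\int_0^\sigma[\cL Z]\le(1-\kappa)\|\beta\|,\qquad\iint|\cQ(Z)|\le C_*\|\beta\|.
\end{align*}
In case \textup{(E)}, we can also achieve, with $C(M)$ independent of $\beta$ and $\eps$,
\begin{align*}
\int_0^\sigma\big(\cD(Z)+|\cR(Z)|\big)\le\eps,\qquad
\sup_t\cE(Z(t))\le\cE(U^-)+C(M)\|U^+-U^-\|_{L^1}.
\end{align*}
\end{lemma}

After permuting and reflecting coordinates, we may assume $\beta=w\,\xi\otimes e_1$.

\subsection{Carrying the mass in a layer}
We first let the transport take place in a moving layer in which both densities are large.

\begin{lemma}\label{lm:layer}
For each $K>0$, there are a path $V$ from $U^-$ to $U^+$,
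a smooth $j\ge0$ vanishing near $\partial\Omega$, a number $j_0>0$
and an open set $\cA\subset Q_0\times(0,1)$ such that
\begin{align*}
V_\tau=\xi\,\partial_1j,\qquad\iint j=\|\beta\|,\qquad j_0|\cA|\ge\tfrac14\|\beta\|,
\qquad j=j_0\ \text{ and }\ V=U^-+K\xi\ \text{ on }\cA.
\end{align*}
Moreover, $\frac1M\le V\le M+2K$ and $\|V(\tau)-U^-\|_{L^1}\le2\|U^+-U^-\|_{L^1}$.
\end{lemma}
\begin{proof}
Fix a smooth $H$ with $0\le H'\le1$, $H=0$ on $(-\infty,-1]$, $H=1$ on $[1,\infty)$ and $H'=1$ on $(0,\frac12)$.
Let $\varrho\defs w_0/K$ and $L>\varrho+\sup_\Omega|x_1|$. With
$\Theta\defs H\big((x_1+L(2\tau-1))/\varrho\big)$, set
\begin{align*}
V\defs U^-+\xi\,\partial_1(w\Theta)=(1-\Theta)U^-+\Theta U^++\xi w\,\partial_1\Theta,
\qquad j\defs w\,\Theta_\tau.
\end{align*}
On $\cA\defs\{x\in Q_0,\ 0<x_1+L(2\tau-1)<\varrho/2\}$ we have
$V=U^-+K\xi$ and $j=j_0\defs2LK$, and $j_0|\cA|=\frac12w_0|Q_0|$.
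The last two claims follow from $0\le w\,\partial_1\Theta\le K$ and
$\intom w\,\partial_1\Theta=-\intom\Theta\,\partial_1w$.
\end{proof}

\subsection{Case (A): standing waves}
The assumption $(q_1,q_2)\ne(1,1)$ enters only through the next lemma.
Here $\langle\cdot\rangle$ is the mean over a period.

\begin{lemma}\label{lm:loop}
In case \textup{(A)}, there are $\kappa_1,\delta\in(0,1)$ and finitely many pairs $(U^*,W)$,
with $U^*\in(\delta,\infty)^2$ and $W\colon\R\to\R^2$ smooth, periodic and of mean zero,
such that the following holds.
For each $\xi$ with $N(\xi)=1$, one of these pairs satisfies
\begin{align*}
Y+W>0\quad\text{and}\quad\big\langle N\big(\xi-A(Y+W)W'\big)\big\rangle\le1-\kappa_1
\qquad\text{whenever }|Y-U^*|\le\delta.
\end{align*}
\end{lemma}
\begin{proof}
Fix $\xi$ and let $\eta\defs\nabla N(\xi)\ne0$.
Suppose that $\eta_1S_1'(u)+\eta_2S_2'(v)$ vanishes on $(0,\infty)^2$.
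Since $S_i'(0)=\chi_i$, both $\eta_i$ are then nonzero, so both $S_i$ are linear, contrary to (A).
Hence this function has a strict sign on some closed disc $B\subset(0,\infty)^2$.
By Green's formula, a suitably oriented periodic parametrization $\Gamma$ of $\partial B$ satisfies
\begin{align*}
\eta\cdot\oint A(\Gamma)\,\mathrm d\Gamma
=\Big|\int_B\big(\eta_1S_1'(u)+\eta_2S_2'(v)\big)\,\mathrm du\,\mathrm dv\Big|>0.
\end{align*}
Thus $\langle N(\xi-\eps A(\Gamma)\Gamma')\rangle
=1-\eps\,\eta\cdot\langle A(\Gamma)\Gamma'\rangle+o(\eps)<1$ for small $\eps>0$.
Take $U^*=\langle\Gamma\rangle$ and $W(s)=\Gamma(\eps s)-U^*$.
The strict inequality persists under small changes of $\xi$ and $U^*$, and the unit sphere is compact.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:key} in case \textup{(A)}]
Let $(U^*,W)$ belong to $\xi$, and apply Lemma~\ref{lm:layer} with $K\xi\ge U^*+\one$.

We first move the surplus mass of the layer into fine stripes, leaving values near $U^*$ in between.
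Let $\omega\ge-1$ be smooth, $1$-periodic, of mean zero and equal to $-1$ on $(0,\frac34)$.
Choose $Y\in C^\infty(\Ombar;\R^2)$ with $|Y-U^-|\le\frac\delta2$,
and $\vartheta_1\in C_c^\infty(\cA;[0,1])$ equal to $1$ on an open set $\cA_1$ with $|\cA_1|\ge\frac34|\cA|$. Put
\begin{align*}
b_l\defs\vartheta_1\,(Y+K\xi-U^*)\,\omega(lx_1),\qquad\tilde V\defs V+b_l-\langle b_l\rangle_\Omega.
\end{align*}
As $l\to\infty$, we have $\langle b_l\rangle_\Omega\to0$ uniformly in $\tau$, while
\begin{align*}
V+b_l\ge(1-\vartheta_1)V+\vartheta_1(U^*+U^--Y)>0.
\end{align*}
So for large $l$, $\tilde V$ is a path from $U^-$ to $U^+$.
Given $\eps'>0$, \eqref{weakstar} lets us fix $l$ so large that also
$\int_0^1[\tilde V_\tau-\xi\partial_1j]\le\eps'$ and that
\begin{align*}
|\tilde V-U^*|\le\delta\quad\text{on }\cA_2\defs\cA_1\cap\{lx_1\in(0,\tfrac34)+\Z\},
\qquad|\cA_2|\ge\tfrac12|\cA|.
\end{align*}

Now let $\vartheta\in C_c^\infty(\cA_2;[0,1])$ and
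\begin{align*}
Z(x,t)\defs\tilde V(x,\tau)+\vartheta(x,\tau)W(j_0x_1/\sigma)+h(t),
\end{align*}
where $h$ is determined by $h(0)=0$ and $\frac{\mathrm d}{\mathrm dt}\intom Z=\intom f(Z)$.
Since $W$ has mean zero, $\int_0^\sigma|h'|\to0$ as $\sigma\to0$.
Hence $Z$ is a uniformly bounded transition for small $\sigma$, and $Z(\sigma)\to U^+$ uniformly. Moreover,
\begin{align*}
\sigma F(Z)=j_0\vartheta A(\tilde V+\vartheta W)W'\otimes e_1+o(1)\quad\text{uniformly},
\end{align*}
and $\int_0^\sigma[Z_t-\sigma^{-1}\tilde V_\tau]\to0$ by \eqref{weakstar}.
Averaging over the fast variable gives
\begin{align*}
\limsup_{\sigma\to0}\int_0^\sigma[\cL Z]
&\le\eps'+\int_0^1\intom\big\langle N\big(j\xi-j_0\vartheta A(\tilde V+\vartheta W)W'\big)\big\rangle\\
&\le\eps'+\|\beta\|-\kappa_1j_0|\{\vartheta=1\}|+Cj_0|\{0<\vartheta<1\}|.
\end{align*}
Because $j_0|\cA_2|\ge\frac18\|\beta\|$, this is less than $(1-\frac{\kappa_1}{16})\|\beta\|$
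for suitable $\eps'$ and $\vartheta$.

Outside the support of $\vartheta$, the function $\cQ(Z)$ stays bounded as $\sigma\to0$.
On the support, $Z$ takes values in a compact set determined by the finitely many pairs $(U^*,W)$,
and $\sigma|\nabla Z|\le Cj_0+o(1)$.
Thus $\limsup\iint|\cQ(Z)|\le Cj_0|\cA_2|\le C\|\beta\|$, with $C$ independent of $U^\pm$ and $\beta$.
\end{proof}

\subsection{Case (B): travelling pulses}
In order to keep \eqref{constraint} equal to zero, we use $z=u-v$ and $y=\sqrt{\Phi(U)}$ as coordinates.
Without diffusion, their inverse would be
\begin{align*}
\sU_\infty(z,y)\defs\tfrac12\big(\sqrt{z^2+4y^2}+z,\ \sqrt{z^2+4y^2}-z\big).
\end{align*}

\begin{lemma}\label{lm:chart}
In case \textup{(B)}, there are $y_*\ge1$ and a smooth map $\sU$ on $\{|z|\le y,\ y\ge y_*\}$ with
\begin{align*}
\sU_1-\sU_2=z,\qquad\Phi(\sU)=y^2,\qquad\tfrac y4\le\sU\le2y,\qquad\partial_y\sU_1>0,\qquad|D\sU|\le C,
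\end{align*}
such that $\sU-\sU_\infty=o(y)$ and $D\sU-D\sU_\infty=o(1)$ uniformly as $y\to\infty$.
The set $\cO\defs\sU(\{|z|<\frac y4,\ y>y_*\})$ is open
and contains $[0,M]^2+K\one$ if $K=K(M)$ is large.
\end{lemma}
\begin{proof}
Since $D_i(s)=o(s)$, we have $R^{-2}\Phi(Ru,Rv)\to uv$ in $C^1_{\mathrm{loc}}((0,\infty)^2)$ as $R\to\infty$.
So for large $y$ and $|z|\le y$, the function $s\mapsto\Phi(\frac{s+z}2,\frac{s-z}2)$
has derivative $\frac s2+o(y)$ on $[\frac32y,3y]$ and takes the value $y^2$ exactly once there.
This defines $\sU$, and the implicit function theorem gives its properties.
On $[0,M]^2+K\one$ we have $|z|\le M$, $y=K+o(K)$ and $u+v=2K+O(1)$.
\end{proof}

The following construction is also the place where the dimension enters Theorem~\ref{th:2}.

\begin{lemma}\label{lm:pulse}
In case \textup{(B)}, there are $\kappa_2,C_2>0$ with the following property.
Let $V$ be a path with $V_\tau=\one\,\partial_1j$, where $j\ge0$ is smooth and vanishes near $\partial\Omega$.
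Let $Q\Subset\Omega$ be an open box such that $V\in\cO$ and $j$ equals a constant $j_0>0$
on $\overline Q\times[0,1]$.
Then there are transitions $Z_k$ from $V(0)$ of durations $\sigma_k\to0$ such that
$Z_k(\sigma_k)\to V(1)$ uniformly, $\iint|Z_k|\to0$, and
\begin{align}\label{pulse}
\limsup_{k\to\infty}\int_0^{\sigma_k}[\cL Z_k]\le\iint j-\kappa_2j_0|Q|,\qquad
\limsup_{k\to\infty}\iint|\cQ(Z_k)|\le C_2j_0|Q|.
\end{align}
In case \textup{(E)}, also $\int_0^{\sigma_k}(\cD(Z_k)+|\cR(Z_k)|)\to0$
and $\sup_t|\cE(Z_k(t))-\cE(V(t/\sigma_k))|\to0$.
\end{lemma}
\begin{proof}
\emph{Step 1: The profile.}
Let $0\le\gamma\in C_c^\infty((0,1))$ be nontrivial. For $b\in[0,1]$ and $G=b\gamma(\theta)$, set
\begin{align*}
W(b,\theta)\defs\sU_\infty(-2GG_\theta,G)
=G\Big(\sqrt{1+G_\theta^2}-G_\theta,\ \sqrt{1+G_\theta^2}+G_\theta\Big).
\end{align*}
Multiplying $\gamma$ by a small constant, we arrange that
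$|\gamma'|\le\frac18$, $|\gamma\gamma''|\le\frac12$, $W_1\le1$ and $|\partial_\theta W_2|\le1$. Then
\begin{equation}\label{area}
\begin{aligned}
\int_0^1W_1\partial_\theta W_2\,\mathrm d\theta
&=\frac12\int_0^1(W_1-W_2)\,\partial_\theta(W_1+W_2)\,\mathrm d\theta\\
&=-2\int_0^1GG_\theta^2\,\frac{1+G_\theta^2+GG_{\theta\theta}}{\sqrt{1+G_\theta^2}}\,\mathrm d\theta
\le-b^3\int_0^1\gamma\gamma'^2.
\end{aligned}
\end{equation}

\emph{Step 2: The ansatz.}
We drop the index $k$. The height, lateral volume fraction, thickness and speed of the pulses, and the duration, are
\begin{align*}
E\defs\mathrm e^k,\qquad
\ell\defs\begin{cases}k^{-4},&n\ge2,\\1,&n=1,\end{cases}\qquad
r\defs\frac1{k^3\ell E},\qquad c\defs\frac Er,\qquad\sigma\defs\frac{j_0k^2}c.
\end{align*}
A quantity is called \emph{negligible} if it is $O(k^a\mathrm e^{-k})$ for some fixed $a$. For example, $r$ is negligible.
Let $P$ consist of those $(x,t)\in Q\times[0,\sigma]$ for which
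\begin{align*}
x_1+ct\in r\theta+\tfrac1k\Z\quad\text{and}\quad kx_2\in\ell s+\Z\qquad\text{for some }\theta,s\in[0,1].
\end{align*}
This defines functions $\theta$ and $s$ on $P$. For $n=1$, the second condition and the variable $s$ are omitted.
The time slices of $P$ have measure $(1+o(1))rk\ell|Q|$, and $\sigma cE\cdot rk\ell=j_0$.
Hence $cE|P|\to j_0|Q|$. More generally, for continuous $\phi$ and each fixed $\tau$,
\begin{align}\label{average}
\sigma cE\intom1_P\,\phi(x,\theta,s)\,\mathrm dx
\to j_0\int_Q\int_0^1\!\!\int_0^1\phi\,\mathrm d\theta\,\mathrm ds\,\mathrm dx.
\end{align}
For each fixed $x$, on the other hand,
\begin{align}\label{short}
E^2\int_0^\sigma1_P\,\mathrm dt\le2E^2\sigma rk=\frac{2j_0r}\ell\quad\text{is negligible.}
\end{align}

Fix a nontrivial $\psi\in C_c^\infty((0,1);[0,1])$, or $\psi\equiv1$ if $n=1$.
Fix also a small ball $Q'\Subset Q$ and
$\vartheta\in C_c^\infty((Q\setminus\overline{Q'})\times(0,1);[0,1])$ with $\iint\vartheta^3\ge\frac12|Q|$.
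On $P$, we evaluate $G$ and $W$ at $b=\vartheta(x,\tau)\psi(s)$. Extended by zero, they are smooth.
The operator $X\defs\partial_1-c^{-1}\partial_t$ annihilates $\theta$ and $s$,
and $X\vartheta=\partial_1\vartheta+o(1)$ because $c\sigma\to\infty$.
First derivatives of a nonnegative function in $C_c^2$ are bounded by a multiple of its square root.
Applied to $\gamma$, $\psi$ and $\vartheta$, this gives
\begin{align}\label{sqrt}
|\partial G|+|\partial(GG_\theta)|\le C\sqrt G
\qquad\text{for }\partial\in\{X,r\partial_1,\dots,r\partial_n\}.
\end{align}

Let $\bar Z=(\bar u,\bar v)$ be the transition from Lemma~\ref{lm:path}.
On $Q$ we have $\bar Z=\sU(\bar z,\bar y)$ with $|\bar z|<\bar y/4$,
and $\bar Z$, $\nabla\bar Z$ and $X\bar Z$ are bounded.
With $\Pi\defs E^2G^2$, define $Z=(u,v)$ by $Z\defs\bar Z$ outside $Q$ and
\begin{align*}
Z\defs\sU(z,y),\qquad y\defs\sqrt{\bar y^2+\Pi},\qquad z\defs\bar z-c^{-1}(\partial_1+X)\Pi+\zeta
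\qquad\text{in }Q.
\end{align*}
Here $\zeta(x,\cdot)$ solves the ordinary differential equation
\begin{align}\label{zeta}
\zeta_t=-(X^2+\partial_2^2+\dots+\partial_n^2)\Pi+g(Z)-g(\bar Z),\qquad\zeta(x,0)=0.
\end{align}
Since $\Phi(Z)=\Phi(\bar Z)+\Pi$ and $c^{-1}\partial_t(\partial_1+X)=\partial_1^2-X^2$,
identity \eqref{constraint} shows that $\cL_1Z=\cL_2Z$.

\emph{Step 3: Estimates for $\zeta$.}
On $P$, we compute
\begin{align}\label{z}
z=\bar z+\zeta-2EG\big(G_\theta+r(\partial_1\vartheta+X\vartheta)\psi\gamma\big).
\end{align}
As $EG\le y$ and $|G_\theta|\le\frac18$, we have $|z|<y$ for large $k$ as long as $|\zeta|\le y_*/4$.
During this time, \eqref{zeta} gives $|\zeta_t|\le C|\zeta|+k^aE^21_P$ for some fixed $a$.
By \eqref{short} and Gr\"onwall's inequality, $\zeta$ is negligible.
In particular, $Z$ is defined and positive on $[0,\sigma]$.
It inherits the regularity of $\bar Z$,
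and it equals $\bar Z$ for $x$ outside the spatial projection of $\operatorname{supp}\vartheta$.

For $Y\in\{X,\partial_2,\dots,\partial_n\}$, differentiating \eqref{zeta} and enlarging $a$ gives
\begin{align*}
|\partial_tY\zeta|\le C(1+E1_P)|Y\zeta|+C|\zeta|+k^aE^21_P.
\end{align*}
Since $\zeta=0$ near $t=0$, also $Y\zeta$ is negligible.
Hence $\partial_1\zeta=X\zeta+c^{-1}\zeta_t$ is negligible off $P$ and bounded by a power of $k$ on $P$.
We conclude that
\begin{align}\label{offP}
Z-\bar Z,\quad\nabla(Z-\bar Z)\quad\text{and}\quad X(Z-\bar Z)\quad\text{are negligible off }P.
\end{align}

\emph{Step 4: The shape of the pulses.}
For $\partial$ as in \eqref{sqrt}, we claim that
\begin{align}\label{onP}
E^{-1}Z-W\to0\quad\text{and}\quad\partial(E^{-1}Z-W)\to0\qquad\text{uniformly on }P.
\end{align}
By \eqref{z} and Step~3, $E^{-1}z+2GG_\theta$ and its derivative $\partial$ tend to zero uniformly. Moreover,
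\begin{align*}
E^{-1}y=G+O(E^{-1}),\qquad\partial(E^{-1}y)=\frac{EG}y\,\partial G+O(E^{-1}).
\end{align*}
For each $\delta\in(0,1)$, Lemma~\ref{lm:chart} and the homogeneity of $\sU_\infty$
therefore give \eqref{onP} on $\{G\ge\delta\}$.
On $\{G<\delta\}$, the functions $E^{-1}Z$ and $W$ and their derivatives $\partial$
are $O(\sqrt\delta)+o(1)$, by \eqref{sqrt} and $|D\sU|\le C$.
This proves \eqref{onP}.

We have $r\nabla W=\partial_\theta W\otimes e_1+o(1)$ and $D_1(u),D_2(v)=o(E)$. Thus, uniformly on $P$,
\begin{align}\label{flux}
F_1(Z)=-cE\big(W_1\partial_\theta W_2\,e_1+o(1)\big),\qquad|\cQ(Z)|\le(C_2+o(1))\,cE,
\end{align}
where $C_2$ depends only on the profile.
This yields the second bound in \eqref{pulse}. Also, $\iint|Z|\to0$ and $\iint|f(Z)|\le CE^2|P|+o(1)\to0$.

\emph{Step 5: The defect.}
Write $b_1\simeq b_2$ if $\int_0^\sigma[(b_1-b_2)\one]\to0$.
The function $\omega\defs u-\bar u-EW_1$ has compact support in $Q$.
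By \eqref{offP}, \eqref{onP}, $cE|P|\le C$ and $c\sigma=j_0k^2$, we have $\iint c(|\omega|+|X\omega|)\to0$.
Since $\partial_t=c\partial_1-cX$, it follows that $\omega_t\simeq0$ and
\begin{align*}
(u-\bar u)_t\simeq\partial_1(cEW_1)-cE\,\partial_bW_1\,\psi\,X\vartheta.
\end{align*}
Let $\cM(b)\defs\int_0^1\int_0^1W_1(b\psi(s),\theta)\,\mathrm d\theta\,\mathrm ds\in[0,1]$.
By \eqref{average}, \eqref{weakstar} and dominated convergence in $\tau$,
\begin{align*}
cE\,\partial_bW_1\,\psi\,X\vartheta\simeq\sigma^{-1}j_0\,\partial_1\cM(\vartheta).
\end{align*}
Together with $\cL_1\bar Z\simeq\sigma^{-1}\partial_1j$, \eqref{offP} and \eqref{flux}, this shows that
\begin{align}\label{defect}
\cL_1Z\simeq\partial_1\Big(\sigma^{-1}\big(j-j_0\cM(\vartheta)\big)+cEW_1(1+\partial_\theta W_2)\Big).
\end{align}
Both summands in the outer bracket are nonnegative, so its $L^1$ norm is its integral.
When we take the limit by means of \eqref{average}, the contributions of $\cM(\vartheta)$ and $cEW_1$ cancel.
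Therefore \eqref{area} gives
\begin{align*}
\limsup_{k\to\infty}\int_0^\sigma[\cL Z]
\le\iint j-j_0\Big(\iint\vartheta^3\Big)\Big(\int_0^1\psi^3\Big)\Big(\int_0^1\gamma\gamma'^2\Big).
\end{align*}
This implies the first bound in \eqref{pulse} with $\kappa_2\defs\frac12\int\psi^3\int\gamma\gamma'^2$.

\emph{Step 6: Correcting the mass.}
The function $\mathfrak m(t)\defs\intom\cL_1Z$ need not vanish,
but $\int_0^\sigma|\mathfrak m|\to0$ by \eqref{defect}.
Fix a nontrivial $0\le\varphi\in C_c^\infty(Q')$. In $Q'$, where $Z=\bar Z$, we replace $Z$ by
\begin{align*}
\tilde Z=(\tilde u,\tilde v)\defs\sU\big(\bar z+\tilde\zeta,\ \sqrt{\bar y^2+\eta(t)\varphi}\,\big),
\end{align*}
where $\tilde\zeta$ and $\eta$ start from zero and satisfy
\begin{align*}
\tilde\zeta_t=-\eta\Delta\varphi+g(\tilde Z)-g(\bar Z),\qquad
\frac{\mathrm d}{\mathrm dt}\int_{Q'}(\tilde u-\bar u)=\int_{Q'}\big(f_1(\tilde Z)-f_1(\bar Z)\big)-\mathfrak m.
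\end{align*}
These two equations make the defect admissible. By the chain rule and $\sigma|\bar Z_t|\le C$,
\begin{align*}
(\tilde u-\bar u)_t=\frac{\varphi\,\partial_y\sU_1}{2\sqrt{\bar y^2+\eta\varphi}}\,\eta'
+\partial_z\sU_1\,\tilde\zeta_t+O\big(\sigma^{-1}(|\eta|+|\tilde\zeta|)\big).
\end{align*}
The integral of the coefficient of $\eta'$ is bounded away from zero.
Thus we have an ordinary differential equation for $(\tilde\zeta,\eta)$ near the origin of $C^0(\overline{Q'})\times\R$, with
\begin{align*}
|\eta'|+\|\tilde\zeta_t\|_{L^\infty}\le C|\mathfrak m|+C\sigma^{-1}\big(|\eta|+\|\tilde\zeta\|_{L^\infty}\big).
\end{align*}
By Gr\"onwall's inequality, its solution exists on $[0,\sigma]$ for large $k$, and
$\int_0^\sigma\|(\tilde Z-\bar Z)_t\|_{L^\infty}\le C\int_0^\sigma|\mathfrak m|\to0$.
Here $\eta\in C^{1+\alpha/2}$, and the equation for $\tilde\zeta$ shows that $\tilde Z$ is regular,
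equals $\bar Z$ off $\operatorname{supp}\varphi$, and has gradient bounded independently of $k$.
So the replacement yields a transition $Z_k$ and affects none of the limits above.
As $G=0$ near $t=\sigma$, we also have $Z_k(\sigma)\to V(1)$ uniformly.

\emph{Step 7: Entropy.}
In case (E), we have $Er=k$.
Off $P$, the gradient of $Z_k$ is bounded and $Z_k-V\to0$ uniformly, so only $P$ matters.
There, \eqref{sqrt}, \eqref{z} and Step~3 give
\begin{align*}
|\nabla Z|\le k^a+\frac{CE\sqrt G}r,\qquad\tfrac14\max\{1,EG\}\le u,v\le CE.
\end{align*}
Hence $|\nabla\sqrt u|^2+|\nabla\sqrt v|^2\le CE/r^2$ on $P$.
The contributions of $P$ to $\int\cD$, to $\int|\cR|$ and to $\cE$ at any given time are thus bounded by multiples of
\begin{align*}
\frac E{r^2}\cdot\frac1{cE}=\frac1{Er}=\frac1k,\qquad
\frac{E^2\ln E}{cE}=rk,\qquad
E\ln E\cdot rk\ell=\frac1k,
\end{align*}
respectively. All three tend to zero.
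\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:key} in case \textup{(B)}]
Here $\xi=\one$. Apply Lemma~\ref{lm:layer} with $K=K(M)$ from Lemma~\ref{lm:chart}, so that $V\in\cO$ on $\cA$.
By the explicit form of $\cA$, there are a partition of $[0,1]$ into finitely many intervals $I_i$
and open, possibly empty boxes $Q_i$ with
$\overline{Q_i\times I_i}\subset\cA$ and $\sum_i|Q_i||I_i|\ge\frac12|\cA|$.
Reparametrized over $[0,1]$, the restriction of $V$ to $I_i$ is a path with flux $|I_i|j$.

We run through these paths one after another,
using Lemma~\ref{lm:pulse} if $Q_i\ne\emptyset$ and Lemma~\ref{lm:path} otherwise.
Each time, we add the error in the previous final state to the whole of the next path.
These errors can be made arbitrarily small in $L^\infty$ and $\cO$ is open, so the hypotheses remain valid.
Up to arbitrarily small terms, the concatenation $Z$ satisfies
\begin{align*}
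\int[\cL Z]\le\|\beta\|-\frac{\kappa_2}2j_0|\cA|\le\Big(1-\frac{\kappa_2}8\Big)\|\beta\|,
\qquad\iint|\cQ(Z)|\le C_2j_0|\cA|\le C_2\|\beta\|.
\end{align*}
The claims for case (E) follow from those in Lemma~\ref{lm:pulse},
since the last part of Lemma~\ref{lm:layer} gives
$\cE(V(\tau))\le\cE(U^-)+C(M)\|U^+-U^-\|_{L^1}$.
\end{proof}

\section{Improving and extending subsolutions}\label{sec:it}

\subsection{Making the defect small}
We now combine the two preceding sections.

\begin{lemma}\label{lm:improve}
Let $U$ be a subsolution on $(0,T]$, $t_*\in(0,T)$ and $\eps>0$.
There is a subsolution $\tilde U$ on $(0,T]$ which equals $U$ on $(0,t_*]$ and satisfies
\begin{align*}
\int_{t_*}^T[\cL\tilde U]\le\eps,\qquad\iint|\tilde U-U|\le\eps,\qquad
\iint|\cQ(\tilde U)-\cQ(U)|\le\frac{C_*}\kappa\int_{t_*}^T[\cL U]+\eps.
\end{align*}
If $U$ is strict, then $\tilde U$ can be chosen strict.
\end{lemma}
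\begin{proof}
Let $\delta\defs\int_{t_*}^T[\cL U]$. It suffices to achieve, for arbitrary $\eps'>0$,
\begin{align}\label{onestep}
\int_{t_*}^T[\cL\tilde U]\le(1-\kappa)\delta+\eps',\qquad\iint|\tilde U-U|\le\eps',\qquad
\iint|\cQ(\tilde U)-\cQ(U)|\le C_*\delta+\eps'
\end{align}
while preserving strictness, since finitely many repetitions then prove the lemma.

Choose $M$ with $\frac2M\le U\le\frac M2$ on $[t_*,T]$,
and take $\hat U$ from Lemma~\ref{lm:disc} with a small tolerance $\eps''$.
Its jumps are bounded by $2\eps''$, because $U$ is continuous.
We remove them in chronological order.
At each jump, we insert a transition from Lemma~\ref{lm:key} and continue by Lemma~\ref{lm:glue}.
This leaves the past and all later jumps unchanged.
After the transition, the function changes arbitrarily little in $\|\cdot\|_*$,
and its defect changes arbitrarily little in $\int[\cdot]$.
In particular, the states at all later jumps stay between $\frac1M$ and $M$.
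Summing the estimates of Lemma~\ref{lm:key} and using $\sum_l\|\beta_l\|\le\delta+\eps''$ gives \eqref{onestep}.

If $U$ is strict, then $\cG_U$ has a positive minimum on $[t_*,T]$,
and $\cG_{\hat U}\to\cG_U$ uniformly as $\eps''\to0$.
Each insertion changes $\cG$ arbitrarily little after the transition.
During the transition, it lowers $\cG$ by at most $2C(M)|\Omega|\eps''$ plus an arbitrarily small amount.
As the transitions occupy disjoint time intervals, $\tilde U$ is strict for small $\eps''$.
\end{proof}

\subsection{Extension in time}
In case (B), subsolutions will be continued by keeping the product $uv$ constant in space.

\begin{lemma}\label{lm:product}
In case \textup{(B)}, each state with constant product $uv$ is the initial value
of a continuous function on $[0,\infty)$ which is regular on compact intervals,
has admissible defect, and has a spatially constant product $uv=\pi(t)$.
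Any function with these properties on a bounded interval $[0,T)$
is bounded in $C^{2+\alpha}(\Ombar)$ and bounded away from zero.
\end{lemma}
\begin{proof}
Write $U=\sU_\infty(z,\sqrt\pi)$ and $s\defs u+v=\sqrt{z^2+4\pi}$. Admissibility means that
\begin{align}\label{slaved}
z_t=\nabla\cdot(d\,\nabla z)+g(U),\quad d\defs\frac{uD_1(u)+vD_2(v)}s,
\qquad\frac{\mathrm d}{\mathrm dt}\intom u=\intom f_1(U).
\end{align}
Since $\partial_\pi u=1/s>0$, the number $\pi$ is a smooth function of $z\in C^0(\Ombar)$ and $\intom u$.
So \eqref{slaved} is a scalar Neumann problem coupled to an ordinary differential equation, and it is locally solvable.
It remains to prove the bounds on $[0,T)$.

First, $f_2\le\lambda_2v$ bounds $\intom v$.
Then $f_1\le\lambda_1u+a_1\pi$ and $\pi|\Omega|^2\le\intom u\intom v$ bound $\intom u$ and $\pi$.
As $\min\{u,v\}\le\sqrt\pi$, we get $g(U)\operatorname{sign}z\le C(1+|z|)$,
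and the maximum principle bounds $z$.
Using $\partial_zu=u/s$ and $\partial_z^2u=2\pi/s^3$, we deduce from \eqref{slaved} that
\begin{align*}
\pi'\intom\frac1s=\intom\frac{2\pi d}{s^3}|\nabla z|^2+\intom\frac{vf_1+uf_2}s\ge-C\pi\intom\frac1s.
\end{align*}
Thus $\pi$ is bounded away from zero, and so are $u$ and $v$.
The equation for $z$ is therefore uniformly parabolic.
Hence $z$ is H\"older continuous up to $T$, then so is $\pi$, and Schauder estimates complete the proof.
\end{proof}

\begin{lemma}\label{lm:extend}
Every subsolution on $(0,T]$ extends to a subsolution on $(0,T+1]$. Strictness can be preserved.
\end{lemma}
\begin{proof}
In case (A), take $(k_1(t)u(T),k_2(t)v(T))$ for $t\ge T$, with $k_i(T)=1$.
The mass balances form a Lotka--Volterra system for $(k_1,k_2)$.
Its solution is positive, and it is global because $k_2'\le Ck_2$ and $k_1'\le C(1+k_2)k_1$.

In case (B), let $z\defs(u-v)(T)$.
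As $\intom z_+<\intom u(T)$, there is $\pi>0$ such that the state $U^+\defs\sU_\infty(z,\sqrt\pi)$
has the same masses as $U(T)$.
The segment from $U(T)$ to $U^+$ is then a path.
We run through it quickly by Lemma~\ref{lm:path},
and use Lemma~\ref{lm:glue} to attach the function from Lemma~\ref{lm:product} starting at $U^+$.

In case (E), $\cE$ is convex along the segment, and its derivative at $U^+$ is $\intom(u^+-u(T))\ln\pi=0$.
So $\cE$ does not increase along the segment.
Along the function from Lemma~\ref{lm:product}, the right-hand side of \eqref{gap} vanishes.
Hence $\cG\ge\cG_U(T)-o(1)$ on $[T,T+1]$ as the duration of the transition tends to zero.
\end{proof}

\section{Global weak solutions: proofs of Theorem~\ref{th:1} and Theorem~\ref{th:2}}\label{sec:proof}
We can now pass to the limit. The solution concept is as follows.

\begin{definition}\label{def:weak}
A pair $U=(u,v)$ of nonnegative functions in
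$L^2_{\mathrm{loc}}(\Ombar\times[0,\infty))\cap L^1_{\mathrm{loc}}([0,\infty);W^{1,1}(\Omega))$
is a \emph{global nonnegative weak solution} of \eqref{P} if each of
$D_1(u)\nabla u$, $S_1(u)\nabla v$, $D_2(v)\nabla v$ and $S_2(v)\nabla u$
lies in $L^1_{\mathrm{loc}}(\Ombar\times[0,\infty))$ and
\begin{align}\label{weak}
-\int_0^\infty\!\!\intom U\varphi_t-\intom U_0\varphi(\cdot,0)
=-\int_0^\infty\!\!\intom F(U)\nabla\varphi+\int_0^\infty\!\!\intom f(U)\varphi
\end{align}
holds in $\R^2$ for every $\varphi\in C_c^\infty(\Ombar\times[0,\infty))$.
\end{definition}

\begin{lemma}\label{lm:limit}
Every subsolution on $(0,T]$ is a limit in $L^1(\Omega\times(0,T))$ of global nonnegative weak solutions.
If it is strict, these can be chosen with the integrability properties in Theorem~\ref{th:2}
and so as to satisfy \eqref{entropy}.
\end{lemma}
\begin{proof}
We construct subsolutions $U^k$ on $(0,T+k]$, $k\ge0$, with $\int_0^{T+k}[\cL U^k]\le2^{-k}$.
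Lemma~\ref{lm:improve} with small $t_*$ gives $U^0$.
Given $U^k$, extend it by Lemma~\ref{lm:extend}.
Applying Lemma~\ref{lm:improve} with $t_*=T+k$ reduces the total defect to at most $2^{1-k}$
and changes nothing on $(0,T+k]$.
A second application, with small $t_*$, gives $U^{k+1}$ with
\begin{align*}
\|\cQ(U^{k+1})-\cQ(U^k)\|_{L^1(\Omega\times(0,T+k))}\le C2^{-k}.
\end{align*}
All steps can be made to preserve strictness,
and the sum of all changes in $L^1(\Omega\times(0,T))$ can be made as small as we wish.

Thus $\cQ(U^k)$ converges in $L^1_{\mathrm{loc}}(\Ombar\times[0,\infty))$ and almost everywhere.
Since $U^k$ and $\nabla U^k$ are among its entries, the limit is $\cQ(U)$, where $U\defs\lim U^k\ge0$.
In particular, $U^k\to U$ in $L^2_{\mathrm{loc}}$.
For fixed $\varphi$ and large $k$, $U^k$ satisfies \eqref{weak} up to an error of at most $C2^{-k}\|\varphi\|_{C^1}$.
Hence $U$ is a weak solution.
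In the strict case, \eqref{entropy} follows from $\cG_{U^k}>0$,
the convergence of $\cR(U^k)$ in $L^1_{\mathrm{loc}}$,
Fatou's lemma for $\cE$, and weak lower semicontinuity for $\int\cD$.
\end{proof}

It remains to find subsolutions to start from.

\begin{proof}[Proof of Theorem~\ref{th:1} in case \textup{(A)}]
Choose states $V^l$, $l\in\N$, with the same masses as $U_0$ and $\|V^l-U_0\|_{L^1}<2^{-l}$.
Let $c_l\ge1$ bound $|\cQ(k_1Y_1,k_2Y_2)|$
for all $k_1,k_2\in[\frac12,2]$ and all $Y$ on the segment from $V^{l+1}$ to $V^l$.
Choose $t_l\searrow0$ with $\sum_lc_lt_l$ small,
and let $(\hat u,\hat v)$ be piecewise affine in time with value $V^l$ at $t_l$.

For $U\defs(k_1(t)\hat u,k_2(t)\hat v)$, the mass balances read
\begin{align*}
k_1'\intom u_0=\intom f_1(U),\qquad k_2'\intom v_0=\intom f_2(U),\qquad k_1(0)=k_2(0)=1.
\end{align*}
This is a polynomial system whose coefficients are small in $L^1((0,t_1))$.
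It therefore has a solution on $[0,t_1]$ with values in $[\frac12,2]^2$.
By construction, $U_t$ and $\cQ(U)$ are integrable, so $U$ is a subsolution on $(0,t_1]$.
Lemma~\ref{lm:limit} now gives a weak solution.
Varying $V^1$ slightly produces infinitely many different subsolutions on $(0,t_1]$.
All of them lie in the $L^1$ closure of the set of weak solutions, so that set is infinite.
\end{proof}

For case (B), we use the following result of Amann \cite[Sections~14 and~15]{A}.
Suppose that $A$ and the source terms are smooth,
and that the eigenvalues of $A(U)$ have positive real part for $U$ in an open set.
Then, for $W^{1,p}$ data with $p>\max\{n,2\}$ and values in that set, the Neumann problem has a maximal solution in
$C^0([0,T_{\max});W^{1,p}(\Omega))\cap C^\infty(\Ombar\times(0,T_{\max}))$.
If $T_{\max}<\infty$, this solution is unbounded in $W^{1,p}$ or approaches the boundary of the set.

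\begin{proof}[Proof of Theorem~\ref{th:1} in case \textup{(B)} and of Theorem~\ref{th:2}]
Our matrix $A$ has positive trace and determinant near $[0,\infty)^2$,
so there is a local classical solution $U^c=(u^c,v^c)$.
Each component solves a linear scalar equation with drift in $L^\infty_{\mathrm{loc}}([0,T_{\max});L^p(\Omega))$.
Testing with its negative part shows that it is nonnegative.
By the strong maximum principle and Hopf's lemma, it is positive in $\Ombar$ for $t>0$.

Fix $t_0\in(0,T_{\max})$ and a nontrivial $\eta\in C_c^\infty(\Omega)$ with $\intom\eta=0$.
By Amann's result, the forced problem
\begin{align*}
\cL U=\eta\one,\qquad\partial_\nu U=0,\qquad U(0)=U^c(t_0)
\end{align*}
has a positive solution on some $[0,T]$ with $t_0+T<T_{\max}$.
This is a subsolution for the initial datum $U^c(t_0)$, but it does not satisfy \eqref{weak} on $(0,T)$.
By Lemma~\ref{lm:limit}, it is an $L^1$ limit of weak solutions.
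So infinitely many weak solutions start from $U^c(t_0)$ and differ on $(0,T)$.
Attaching them to $U^c|_{[0,t_0]}$ proves Theorem~\ref{th:1}.

Now consider case (E), and suppose that $(u^cv^c)(t_0)$ is nonconstant for some $t_0\in(0,T_{\max})$.
By continuity, this holds for small $t_0$ if $u_0v_0$ is nonconstant.
We can then choose $\eta$ with $\intom\eta\ln(u^cv^c)(t_0)<0$.
By \eqref{gap}, the forced solution is strict for small $T$.
Hence the infinitely many solutions above can be chosen to satisfy \eqref{entropy} from time $t_0$ on.
Since $U^c$ satisfies the entropy identity on $[0,t_0]$, the concatenations have all the asserted properties.

In the remaining situation, $u^cv^c$ is spatially constant at all times in $(0,T_{\max})$.
The bounds in Lemma~\ref{lm:product} then force $T_{\max}=\infty$, and $U^c$ itself is the desired solution.
\end{proof}

\end{document}
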